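\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{qu}{Question}

\def\Ex{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Pr{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Bin{\textup{Bin}}
\def\Var{\textup{Var}}
\def\dist{\textup{dist}}
\def\bPhi{\overline{\Phi}}
\def\one{\mathbf{1}}

\begin{document}
\title[Bootstrap percolation on the hypercube]{The critical probability for majority and $r$-neighbour bootstrap percolation on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $r$-neighbour bootstrap percolation, a vertex of a graph becomes permanently infected as soon as $r$ of its neighbours are infected. Balogh, Bollob\'as and Morris found the first two terms of the critical probability for the majority rule, $r=n/2$, on the $n$-dimensional hypercube, and conjectured that the third has order $\log\log n/\sqrt{n\log n}$.

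In this paper we give an explicit formula for the critical probability on the hypercube, valid for every $1\le r\le n$, with an error of $O(\log n/n)$. As a bound uniform in $r$, this error is best possible. For the majority rule we obtain the complete expansion in powers of $\log n$; its third term is $-(2-\log 2\pi)/(4\sqrt{n\log n})$, so the conjecture is false. The proof also applies to tori, and to other products of regular graphs of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph, let $r\in\N$, and suppose that the vertices of a set $A\subset V(G)$ carry an infection. In \emph{$r$-neighbour bootstrap percolation}, which goes back to Chalupa, Leath and Reich~\cite{CLR}, the infection spreads by the rule
$$A^{(0)}=A,\qquad A^{(t+1)}=A^{(t)}\cup\big\{v:|\Gamma(v)\cap A^{(t)}|\ge r\big\},$$
where $\Gamma(v)$ is the neighbourhood of $v$. We write $[A]=\bigcup_t A^{(t)}$, and say that $A$ \emph{percolates} if $[A]=V(G)$. When $G$ is $n$-regular and $r=\lceil n/2\rceil$, one speaks of the \emph{majority} process. We shall always place each vertex in $A$ independently with probability $p$, and our object of study is the \emph{critical probability}
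$$p_c(G,r)=\sup\big\{p:\Pr_p(A\text{ percolates})\le 1/2\big\}.$$

On grids of fixed dimension, the order of $p_c$ was found by Aizenman and Lebowitz~\cite{AL} and by Cerf and Manzo~\cite{CM}, and its asymptotic value by Holroyd~\cite{Hol} and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}. On the hypercube $Q_n=\{0,1\}^n$, the case $r=2$ was treated in~\cite{BB,BBMhigh}. In all of these settings percolation starts from a rare local configuration.

The majority process on $Q_n$ was studied by Balogh, Bollob\'as and Morris~\cite{BBM}. Writing
\begin{equation}\label{lambda}
p\;=\;\frac12-\frac12\sqrt{\frac{\log n}{n}}+\frac{\lambda\log\log n}{\sqrt{n\log n}},
\end{equation}
they proved that the probability of percolation tends to $0$ if $\lambda\le-2$, and to $1$ if $\lambda>1/2$. They conjectured that the transition is at $\lambda=1/2$, and also asked for the pairs $(n,r)$ for which $p_c\sim r/n$ (see Conjecture~1 and Problem~2 of the arXiv version of~\cite{BBM}).

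Collares, Erde, Geisler and Kang~\cite{CEGK1,CEGK2} showed that the first two terms of~\eqref{lambda} are shared by many high-dimensional graphs. In~\cite{CEGK2} they also narrowed the gap for the hypercube somewhat, without closing it. Zhu~\cite{Zhu} has recently proved that if $r=n^{a+o(1)}$ with $0<a<1$, then
$$p_c(Q_n,r)=\frac rn-\big(\sqrt{2-a}+o(1)\big)\frac{\sqrt{r\log n}}{n}.$$
In another direction, Koval and Peres~\cite{KP} determined the limiting critical probability for the majority process on high-dimensional tori of arbitrary side length.

In this paper we shall determine $p_c(Q_n,r)$, for all $r$ at once, to within $O(\log n/n)$. For the majority process this reduces the uncertainty by a factor of $n^{1/2-o(1)}$, and shows that the transition in~\eqref{lambda} is at $\lambda=0$.

The paper is organized as follows. Our results are stated in Section~\ref{main}, and some probabilistic tools in Section~\ref{tools}. Sections~\ref{local} and~\ref{fixed} contain the two main ingredients of the proof. We use them to prove the upper bound in Section~\ref{upper} and the lower bound in Section~\ref{lower}, and we deduce the theorems in Section~\ref{deduce}. Some open problems are collected in Section~\ref{questions}, and the tools are proved in an appendix.

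\section{Main results}\label{main}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $\bPhi=1-\Phi$. Logarithms are natural unless a base is shown. We start with the majority process.

\begin{thm}\label{majority}
Let $z=\sqrt{\log(n/2\pi)}$. Then
$$p_c\big(Q_n,\lceil n/2\rceil\big)\;=\;\frac12-\frac{z}{2\sqrt n}-\frac{\bPhi(z)}{2}+O\left(\frac{\log n}{n}\right).$$
In particular,
$$p_c\big(Q_n,\lceil n/2\rceil\big)=\frac12-\frac12\sqrt{\frac{\log n}{n}}-\frac{2-\log2\pi}{4\sqrt{n\log n}}+O\left(\frac{1}{\sqrt n\,(\log n)^{3/2}}\right).$$
If $p$ is given by~\eqref{lambda} with $\lambda$ fixed, then the probability of percolation tends to $0$ if $\lambda<0$, and to $1$ if $\lambda\ge0$.
\end{thm}

Since $\sqrt n\,\bPhi(z)$ has the asymptotic series $z^{-1}-z^{-3}+3z^{-5}-\cdots$, the first formula gives every term of the expansion in powers of $\log n$.

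Theorem~\ref{majority} is a special case of the following result. For $1\le r\le n$, put $\alpha=r/n$ and
$$p_*(n,r)\;=\;\alpha\,-\,\min_{x\ge0}\left\{x\sqrt{\frac{\alpha(1-\alpha)}{n}}+(1-\alpha)\bPhi(x)\right\}.$$
The minimum is attained at $x=\sqrt{\log\big(n(1-\alpha)/(2\pi\alpha)\big)}$ whenever this is a real number.

\begin{thm}\label{general}
For each $\Delta\in\N$ there is a constant $C$ with the following property. Let $G$ be a Cartesian product of connected regular graphs of degree at most $\Delta$. Suppose that $G$ has $N$ vertices and degree $n$, and let $1\le r\le n$. Then, in $r$-neighbour bootstrap percolation on $G$,
$$\Pr_p(A\textup{ percolates})\to\begin{cases}0&\textup{if }\ p\le p_*(n,r)-C(\log\log N)/n,\\[0.5ex] 1&\textup{if }\ p\ge p_*(n,r)+C(\log\log N)/n,\end{cases}$$
as $n\to\infty$, uniformly in $G$ and $r$. Moreover, for the hypercube,
$$\max_{1\le r\le n}\big|p_c(Q_n,r)-p_*(n,r)\big|\;=\;\Theta\left(\frac{\log n}{n}\right).$$
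\end{thm}

For example, if $G$ is the $d$-dimensional torus of side $m\ge3$, then
$$p_c(G,r)=p_*(2d,r)+O\left(\frac{\log d+\log\log m}{d}\right).$$
So the first three terms in Theorem~\ref{majority}, with $n=2d$, are also correct for the torus whenever $\log\log m=o(\sqrt{d/\log d})$. For the hypercube we can answer the question from~\cite{BBM} mentioned above.

\begin{cor}\label{firstorder}
Let $1\le r=r(n)\le n$. Then $p_c(Q_n,r)=(1+o(1))\,r/n$ if and only if $r/\log n\to\infty$.
\end{cor}

Let us explain where the formula comes from. Suppose that the vertices which the process infects are those with at least $h$ neighbours in $A$. A typical vertex then gains about
$$m(h)=n(1-p)\,\Pr\big(\Bin(n,p)\ge h\big)$$
infected neighbours, so the supposition is consistent when $r=h+m(h)$. One therefore expects percolation exactly when $r<h+m(h)$ for all $h\ge np$, and the normal approximation turns this condition into $p>p_*(n,r)$. Fixed point equations of this kind are familiar from trees~\cite{CLR,BPP} and random graphs~\cite{BP,JLTV}. The bound $\lambda>1/2$ of~\cite{BBM} takes only two rounds of this feedback into account.

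There are two difficulties in making the argument rigorous: near the threshold the process runs for a long time, and a graph with $2^n$ vertices contains many atypical spots. We deal with the first by not following the process at all. Instead, for each relevant $h$, we build a set which is almost stable under the threshold $h+m(h)$, and which depends on $A$ only within distance $O(\log\log n)$. One of these sets is a barrier below the critical point; above it, each of them infects the next. For the second difficulty, we enclose the atypical vertices in a set which gives each remaining vertex only $O(\log\log N)$ extra neighbours.

Some of the ingredients are borrowed. Passing to a subcube in order to remove dependence is a device from~\cite{BBM}, developed further in~\cite{CEGK1}. The sets $E_1$ and $E_2$ in the proof of Lemma~\ref{contain} are a form of the generous process of~\cite{BBM}. Koval and Peres~\cite[Section~2]{KP} use such sets, estimate them by Finner's inequality as we do, and also work with well separated families of exceptional sites.

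\section{Tools}\label{tools}

From now on $G=G_1\square\cdots\square G_d$ is as in Theorem~\ref{general}, $V=V(G)$, and $n$ is sufficiently large. Constants, including those implied by $O(\cdot)$ and $\Theta(\cdot)$, may depend on $\Delta$. We write
$$L=\log n,\qquad\Lambda=\log\log N,\qquad q=1-p,\qquad u=nq,\qquad\sigma^2=npq.$$
Since $N\ge2^{n/\Delta}$, we have $\Lambda\ge L/2$. The two lemmas of this section are proved in the appendix.

A family of random variables is \emph{read-$\ell$} if its members are functions of some independent random variables, each of which is used by at most $\ell$ members. Such families obey Chernoff-type bounds (see~\cite{Fin,GLSS}).

\begin{lemma}\label{read}
Let $Y=\sum_i\eta_i$, where $(\eta_i)$ is a read-$\ell$ family, and let $t>0$.
\begin{enumerate}
\item[$(a)$] If $|\eta_i|\le1$ and $\sum_i\Ex\eta_i^2\le W$, then $\Var(Y)\le\ell W$ and
$$\Pr\big(|Y-\Ex Y|\ge t\big)\le2\exp\left(-\frac{t^2}{2\ell(W+t)}\right).$$
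\item[$(b)$] If $\eta_i\in\{0,1\}$ and $\Ex Y\le\mu\le t$, then $\Pr(Y\ge t)\le(e\mu/t)^{t/\ell}$.
\item[$(c)$] If $\eta_i\in\{0,1\}$ and $\Ex Y\ge\mu>0$, then $\Pr(Y\le\mu-t)\le e^{-t^2/(2\ell\mu)}$.
\end{enumerate}
\end{lemma}

Next, let $X\sim\Bin(n,p)$, and for integer $h$ define
$$m(h)=u\,\Pr(X\ge h),\qquad\theta(h)=u\,\Pr(X=h),\qquad\rho(h)=h+m(h).$$
The threshold predicted in the previous section, and the normal approximation to its excess over $np$, are
$$r_*=r_*(p)=\min_{h\ge np}\rho(h)\qquad\text{and}\qquad g(p)=\min_{x\ge0}\big\{\sigma x+u\bPhi(x)\big\}.$$
Finally, put $w=\sqrt{\log u}$ and $s=\sigma/w$. Let $h_1$ be the least integer $h\ge np$ with $\theta(h)\le4/3$, and let $h_2=\lceil np+2\sigma w\rceil$.

We fix a large constant $K=K(\Delta)$. The constants in the next lemma, and in Sections~\ref{local} and~\ref{fixed}, do not depend on $K$.

\begin{lemma}\label{binom}
Suppose that $\sigma^2\ge KL$.
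\begin{enumerate}
\item[$(a)$] We have $m(h_1)=\Theta(s)$, $\theta(h_1-1)=O(1)$ and $m(h_2)\le1$. Moreover $r_*=\rho(h_*)$ for some $h_*\in[h_1,h_2]$, and $r_*\le np+3\sigma w\le n$.
\item[$(b)$] Let $h\in[h_1,h_2]$ and $M\ge0$ be integers with $qM\le2m(h_1)+s$, and let $|t|\le2s$. Then
$$u\,\Pr\big(\Bin(n-M,p)+pM\ge h-t\big)=m(h)+\theta(h)t+O(1+t^2/s).$$
\item[$(c)$] If $np\le h<h_1$, then $\rho(h)\ge r_*+m(h)/72$.
\item[$(d)$] We have $r_*=np+g(p)+O(L)$. The minimum defining $g(p)$ is attained at the point $z\in[1,\sqrt{2L}]$ with $\varphi(z)=\sigma/u$.
\end{enumerate}
\end{lemma}

\section{Local rules and exceptional vertices}\label{local}

Let $B(v,j)$ denote the ball of radius $j$ about $v$. A \emph{rule of radius $j$} assigns to each $A\subset V$ a set $S=S(A)\subset V$, in such a way that whether $v\in S(A)$ depends only on $A\cap B(v,j)$.

We shall need estimates which survive when part of the configuration is chosen by an adversary. For $v\in V$ and $I\subset[d]$, let
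$$H(v,I)=\{x\in V\setminus\{v\}:x_i=v_i\text{ for all }i\in I\}.$$
Let $S^+(v,I)$ be the indicator of the event that $v\in S(A')$ for \emph{some} set $A'$ which agrees with $A$ on $H(v,I)$. Let $S^-(v,I)$ be the indicator that this holds for \emph{every} such $A'$. Define
$$P_b^+(S)=\max_{v,\,|I|\le b}\Ex\,S^+(v,I),\qquad P_b^-(S)=\min_{v,\,|I|\le b}\Ex\,S^-(v,I).$$
The intervals $[P_b^-(S),P_b^+(S)]$ increase with $b$ and contain $\Pr(v\in S)$ for every $v$. Also, $P_b^+$ is subadditive under unions.

Fix $v$ and $I$ with $|I|\le b$, and for $y\in\Gamma(v)$ let $\xi_y=\one\{y\in A\}$. If $y$ differs from $v$ in a coordinate $i\notin I$, put
$$f_y^\pm=S^\pm(y,I\cup\{i\}).$$
There are at most $\Delta b$ other neighbours; we call them \emph{lost}, and for these we put $f_y^\pm=0$. We refer to the $f_y^\pm$ as the \emph{envelopes} of $S$.

\begin{obs}\label{envelope}
Suppose that $S$ has radius less than $\ell$.
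\begin{enumerate}
\item[$(a)$] The envelopes are independent of $(\xi_y)_{y\in\Gamma(v)}$, and the triples $(\xi_y,f_y^+,f_y^-)$ form a read-$\ell$ family. The same holds jointly for the envelopes of several such rules.
\item[$(b)$] If $y$ is not lost, then $P_{b+1}^-(S)\le\Ex f_y^-\le\Ex f_y^+\le P_{b+1}^+(S)$.
\item[$(c)$] If $y$ is not lost and $A'$ agrees with $A$ on $H(v,I)$, then $\one\{y\in A'\}=\xi_y$ and $f_y^-\le\one\{y\in S(A')\}\le f_y^+$.
\end{enumerate}
\end{obs}

\begin{proof}
The variables $f_y^\pm$ depend only on the states of the vertices $x\in H(y,I\cup\{i\})\cap B(y,\ell-1)$. Such an $x$ has $x_i=y_i\ne v_i$ and $x\ne y$, so it is not a neighbour of $v$. It differs from $v$ in at most $\ell$ coordinates, and $x$ and $i$ together determine $y$. This proves $(a)$. Part $(b)$ is immediate, and $(c)$ holds because $\{y\}\cup H(y,I\cup\{i\})\subset H(v,I)$.
\end{proof}

Call a rule $E$ \emph{rare} if its radius is at most $2\log L$ and $P_2^+(E)\le n^{-4}$.

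\begin{lemma}\label{count}
Let $S$ be a rule of radius less than $\ell$.
\begin{enumerate}
\item[$(a)$] If $nP_{b+1}^+(S)\le\mu\le t$, then $E=\{v:|\Gamma(v)\cap S|\ge t+\Delta b\}$ satisfies $P_b^+(E)\le(e\mu/t)^{t/\ell}$.
\item[$(b)$] If $uP_3^+(S)\le\mu\le t$, then $E=\{v:|\Gamma(v)\cap S\setminus A|\ge t+2\Delta\}$ satisfies $P_2^+(E)\le(e\mu/t)^{t/\ell}$. In particular, if $\ell\le2\log L$ and $\mu=O(\sqrt L)$, then $\{v:|\Gamma(v)\cap S\setminus A|\ge21L\}$ is rare.
\item[$(c)$] If $\ell\le2\log L$ and $uP_3^-(S)\ge\mu\ge0$, then
$$\big\{v:|\Gamma(v)\cap S\setminus A|<\mu-2\Delta-3\sqrt{\ell\mu L}\big\}$$
is rare.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$ and $(b)$, apply Observation~\ref{envelope} and Lemma~\ref{read}$(b)$ to $\sum_yf_y^+$ and to $\sum_y(1-\xi_y)f_y^+$ respectively. For the last statement of $(b)$, take $t=20L$ and note that $e\mu/t\le L^{-2/5}$. For $(c)$, apply Lemma~\ref{read}$(c)$ to $\sum_y(1-\xi_y)f_y^-$, whose mean is at least $\mu-2\Delta$.
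\end{proof}

The next lemma will allow us to ignore rare sets, at the price of changing the threshold by $O(\Lambda)$.

\begin{lemma}\label{contain}
Let $E$ be a union of at most $n^2$ rare rules. There is a random set $D\supset E$, with $\Pr(v\in D)=O(1/n)$ for each $v$, such that with high probability
\begin{enumerate}
\item[$(a)$] each vertex outside $D$ has $O(\Lambda)$ neighbours in $D$, and
\item[$(b)$] each non-empty set $U\subset D$ contains a vertex with $O(\Lambda)$ neighbours in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_0=E$, and for $j=1,2$ let
$$E_j=\{v:|\Gamma(v)\cap E_{j-1}|\ge\Lambda+\Delta\}.$$
All three rules have radius less than $\ell=\lceil3\log L\rceil$, and $P_2^+(E_0)\le n^{-2}$. Two applications of Lemma~\ref{count}$(a)$, with $t=\Lambda$, give
$$P_1^+(E_1)\le n^{-\Lambda/\ell}\qquad\text{and}\qquad P_0^+(E_2)\le n^{-\Lambda^2/(2\ell^2)}.$$
Let $J=\lceil2\Lambda\rceil$ and $M=\lceil\log N\rceil$. Since $\Lambda/\ell^2\to\infty$, we have $J\ge2\ell$, $M2^{-J}\le4^{-\ell}$, and
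\begin{equation}\label{ball}
|B(v,J+1)|\,P_0^+(E_2)\le(n+1)^{J+1}P_0^+(E_2)\le1/n.
\end{equation}

Let $Z$ be a maximal subset of $E_2$ whose points are at pairwise distance greater than $2\ell$. Vertices this far apart belong to $E_2$ independently. Hence, by~\eqref{ball}, a given ball of radius $J+1$ contains $M$ points of $Z$ with probability at most $n^{-M}\le N^{-2}$. We may therefore assume that no such ball does. Define
$$\Psi(v)=\sum_{x\in Z\cap B(v,J)}2^{-\dist(v,x)},\qquad D_*=\{v:\Psi(v)\ge4^{-\ell}\},$$
and $D=E_0\cup E_1\cup D_*$. The maximality of $Z$ gives $E_2\subset D_*$. By~\eqref{ball} we have $\Pr(v\in D_*)\le1/n$, and so $\Pr(v\in D)=O(1/n)$.

\medskip
\noindent\underline{Claim}: Each vertex $v$ has at most $8\Delta(J+1)$ neighbours $y\in D_*$ with $\Psi(y)\ge\Psi(v)$.

\begin{proof}[Proof of claim]
Let $\psi=\max\{\Psi(v),4^{-\ell}\}$, and give each $x\in Z\cap B(v,J+1)$ the weight $2^{-\dist(v,x)}$. The total weight is at most $\Psi(v)+M2^{-J}\le2\psi$. Let $\omega_i$ be the weight of the points with $x_i\ne v_i$. Each point differs from $v$ in at most $J+1$ coordinates, so $\sum_i\omega_i\le2(J+1)\psi$.

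Suppose that $y\in\Gamma(v)$ differs from $v$ in coordinate $i$. If $x_i=v_i$ then $\dist(y,x)=\dist(v,x)+1$, and in any case $\dist(y,x)\ge\dist(v,x)-1$. Thus $\Psi(y)\le\Psi(v)/2+2\omega_i$. So $\Psi(y)\ge\psi$ forces $\omega_i\ge\psi/4$, which can hold for at most $8(J+1)$ values of $i$.
\end{proof}

It follows that a vertex outside $D_*$ has $O(\Lambda)$ neighbours in $D_*$. As it is not in $E_2$, it also has $O(\Lambda)$ neighbours in $E_1$. A vertex outside $E_1\cup D_*$ has, in addition, $O(\Lambda)$ neighbours in $E_0$. This proves $(a)$.

For $(b)$, choose a vertex of $U\setminus(E_1\cup D_*)$ if there is one. If there is none, choose a vertex of $U\setminus D_*$. If that too is impossible, choose a vertex of $U$ which minimizes $\Psi$. In each case the chosen vertex has $O(\Lambda)$ neighbours in $U$.
\end{proof}

\section{Approximate fixed points}\label{fixed}

For each integer $h$, define rules $S_0^h,S_1^h,\ldots$ by
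$$S_0^h=\{v:|\Gamma(v)\cap A|\ge h\},\qquad S_{j+1}^h=\big\{v:|\Gamma(v)\cap(A\cup S_j^h)|\ge\rho(h)\big\}.$$
The rule $S_j^h$ has radius $j+1$. These sets need not increase with $j$. We shall show that their density hardly changes, while the number of disagreements between consecutive sets in a typical neighbourhood is roughly replaced by its square root at each step.

Throughout this section we assume that $s\ge KL$. Let
$$k=\begin{cases}2&\text{if }s\le L^2,\\ \lceil\log_2L\rceil&\text{otherwise,}\end{cases}\qquad\text{and}\qquad\ell=k+3.$$
In both cases $\ell\le2\log L$ and $s\ge K\ell L/5$.

\begin{prop}\label{approx}
Let $h,h'\in[h_1,h_2]$ be integers with $|h-h'|\le1$. Then
\begin{enumerate}
\item[$(a)$] $\big|uP_3^\pm(S_j^h)-m(h)\big|\le\sqrt L$ for every $0\le j\le k+1$, and
\item[$(b)$] $uP_3^+\big(S_{k+1}^h\triangle S_k^{h'}\big)=O(\sqrt L)$.
\end{enumerate}
\end{prop}

The proof rests on the fact that the number of neighbours in $A$ fluctuates far more than the number of neighbours added later, and so smooths out the latter. Fix $v$, and for a family $f=(f_y)_{y\in\Gamma(v)}$ of $\{0,1\}$-valued variables write
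$$Z_f=|\{y\in\Gamma(v):\xi_y=1\text{ or }f_y=1\}|.$$

\begin{lemma}\label{smooth}
Let $h\in[h_1,h_2]$. Let $f$ and $g$ be two such families, jointly independent of $(\xi_y)$, for which the triples $(\xi_y,f_y,g_y)$ are read-$\ell$. Suppose that $q\sum_y\Ex f_y$ and $q\sum_y\Ex g_y$ are both within $a\le2\sqrt L$ of $m(h)$, and that $q\sum_y\Pr(f_y\ne g_y)\le\beta$. Then, for $|t|\le\sqrt L$,
\begin{equation}\label{one}
\big|u\,\Pr(Z_f\ge\rho(h)-t)-m(h)\big|\le\tfrac43\big(a+|t|\big)+O(\ell),
\end{equation}
and
\begin{equation}\label{two}
u\,\Pr\big(\max\{Z_f,Z_g\}\ge\rho(h)-t\big)\le m(h)+O\big(\sqrt L+\sqrt{\ell\beta}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\{y:f_y=1\text{ or }g_y=1\}$ and $M=|U|$. Put
$$\eta_y=f_y(1-\xi_y)+\one\{y\in U\}(\xi_y-p),\qquad\zeta_f=\sum_y\eta_y-m(h),$$
and define $\zeta_g$ in the same way. Then
$$Z_f=m(h)+\zeta_f+pM+\sum_{y\notin U}\xi_y,$$
and likewise for $Z_g$. Given $f$, $g$ and $(\xi_y)_{y\in U}$, the last sum has distribution $\Bin(n-M,p)$.

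We have $|\eta_y|\le1$, $\Ex\eta_y=q\Ex f_y$ and $\Ex\eta_y^2\le q\Pr(y\in U)$. Also $\Ex(qM)\le2m(h_1)+2a=O(s)$. So, by Lemma~\ref{read}$(a)$,
$$|\Ex\zeta_f|\le a\qquad\text{and}\qquad\Ex\zeta_f^2=O(\ell s),$$
and the same is true of $\zeta_g$. The same lemma shows that
\begin{equation}\label{good}
|\zeta_f|\le s,\qquad|\zeta_g|\le s,\qquad qM\le2m(h_1)+s
\end{equation}
all hold with probability at least $1-6e^{-\Omega(s/\ell)}$. This is at least $1-n^{-2}$, since $K$ is large.

Let $(Z,\zeta)$ be either $(Z_f,\zeta_f)$ or $(\max\{Z_f,Z_g\},\max\{\zeta_f,\zeta_g\})$. When~\eqref{good} holds, Lemma~\ref{binom}$(b)$ shows that $u$ times the conditional probability of the event $Z\ge\rho(h)-t$ equals
$$m(h)+\theta(h)(t+\zeta)+O\big(1+(t+\zeta)^2/s\big).$$
Since $u$, $m(h)$ and $\zeta$ are all $O(n)$, the failure of~\eqref{good} contributes $o(1)$ to the expectation. Therefore
$$u\,\Pr(Z\ge\rho(h)-t)=m(h)+\theta(h)(t+\Ex\zeta)+O(\ell).$$
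As $\theta(h)\le4/3$, this gives~\eqref{one}. For~\eqref{two}, note that $\zeta_f-\zeta_g=\sum_y(f_y-g_y)(1-\xi_y)$ has mean at most $2a$ in absolute value, and variance at most $\ell\beta$. Hence $\Ex\max\{\zeta_f,\zeta_g\}\le3a+\sqrt{\ell\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Let $b_j=k+4-j$, so that $3\le b_j=O(\ell)$ for $0\le j\le k+1$. Let $a_j$ be the largest value of $|uP_{b_j}^\pm(S_j^h)-m(h)|$, over both signs and all $h\in[h_1,h_2]$. An adversary can change $|\Gamma(v)\cap A|$ by at most $\Delta b_0$, so $a_0=O(\ell)$ by Lemma~\ref{binom}$(b)$ with $M=0$.

Suppose that $j\le k$ and $a_j\le\sqrt L$. Fix $v$ and $I$ with $|I|\le b=b_{j+1}$, and let $f^\pm$ be the envelopes of $S_j^h$. By Observation~\ref{envelope}, every $A'$ which agrees with $A$ on $H(v,I)$ satisfies
\begin{equation}\label{sandwich}
Z_{f^-}-\Delta b\;\le\;\big|\Gamma(v)\cap\big(A'\cup S_j^h(A')\big)\big|\;\le\;Z_{f^+}+\Delta b,
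\end{equation}
and $q\sum_y\Ex f_y^\pm$ is within $a_j+\Delta b$ of $m(h)$. Applying~\eqref{one} with $g=f=f^\pm$ and $t=\pm\Delta b$, we obtain
$$a_{j+1}\le\tfrac43a_j+O(\ell).$$
Since $\log_2(4/3)<1/2$, it follows by induction that
\begin{equation}\label{aj}
a_j=O\big(\ell(4/3)^j\big)\le\sqrt L\qquad\text{for }0\le j\le k+1.
\end{equation}
This proves $(a)$.

For $0\le j\le k$, let $e_j$ be the largest value of $uP_{b_{j+1}}^+(S_{j+1}^h\triangle S_j^{h'})$, over all pairs $h,h'$ as in the statement. By~\eqref{aj} we have $e_0=O(s)$.

Let $j<k$, and fix $v$ and $I$ with $|I|\le b=b_{j+2}$. Let $f^\pm$ and $g^\pm$ be the envelopes of $S_{j+1}^h$ and $S_j^{h'}$, and put $t=\Delta b+1$. Note that $|m(h)-m(h')|\le4/3$ and $|\rho(h)-\rho(h')|\le1$. Suppose that $v\in S_{j+2}^h(A')\setminus S_{j+1}^{h'}(A')$ for some $A'$ which agrees with $A$ on $H(v,I)$. Then, as in~\eqref{sandwich}, we have $Z_{f^+}\ge\rho(h)-t$ and $Z_{g^-}<\rho(h)+t$. The probability of this is at most
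\begin{equation}\label{difference}
\Pr\big(\max\{Z_{f^+},Z_{g^-}\}\ge\rho(h)-t\big)-\Pr\big(Z_{g^-}\ge\rho(h)+t\big).
\end{equation}

If $f_y^+\ne g_y^-$, then either $f_y^+\ne f_y^-$, or the upper envelope of $S_{j+1}^h\triangle S_j^{h'}$ equals $1$ at $y$. So by~\eqref{aj} we may apply Lemma~\ref{smooth} to $f^+$ and $g^-$, with $a=2\sqrt L$ and $\beta=e_j+2\sqrt L$. This shows that $u$ times~\eqref{difference} is $O(\sqrt L+\sqrt{\ell e_j})$. The other half of the symmetric difference is treated in the same way, using $g^+$ and $f^-$. Thus, for some constant $C\ge1$,
$$e_{j+1}\le C\big(\sqrt L+\sqrt{\ell e_j}\big).$$

If $s\le L^2$ then $\ell=5$, and we get $e_1=O(L)$ and $e_2=O(\sqrt L)$. Otherwise, put $x_j=\max\{1,e_j/(2C\sqrt L)\}$. Since $2C\ell\le\sqrt L$, the recursion gives $x_{j+1}\le\sqrt{x_j}$. Now $x_0\le n$ and $2^k\ge L$, so $x_k\le n^{1/L}=O(1)$. In both cases $e_k=O(\sqrt L)$, which is $(b)$.
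\end{proof}

\section{Proof of the upper bound}\label{upper}

In this section and the next, constants may depend on $K$ unless we say otherwise.

\begin{prop}\label{up}
There is a constant $C$ such that if $\sigma^2\ge KL$ and $r\le r_*-C\Lambda$, then $A$ percolates with high probability.
\end{prop}

Let $C_0$ be a large constant. For rules $S$ and $S'$, write $S\to S'$ if every vertex of $S'$, apart from those in at most two rare sets, has at least $r_*-C_0L$ neighbours in $A\cup S$.

\begin{lemma}\label{chain}
If $\sigma^2\ge KL$, then there is a chain $\emptyset=T_0\to T_1\to\cdots\to T_j=V$ with $j=O(n)$.
\end{lemma}

\begin{proof}
For integers $h\ge np$, write $R^h=S_0^{h-3\Delta}$, so that $uP_3^-(R^h)\ge m(h)$. By Lemma~\ref{count}$(c)$ with $\ell=2$, every vertex outside a rare set has at least
\begin{equation}\label{gain}
m(h)-2\Delta-5\sqrt{m(h)L}
\end{equation}
neighbours in $R^h\setminus A$. If such a vertex lies in $S_0^{h-3\Delta-1}$, then it has at least $\rho(h)-5\sqrt{m(h)L}-O(1)$ neighbours in $A\cup R^h$. When $h<h_1$, this is at least $r_*-O(L)$ by Lemma~\ref{binom}$(c)$. When $h\ge h_1$ and $s<KL$ the same bound holds, because then $m(h)=O(L)$. Hence
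\begin{equation}\label{link}
R^h\to R^{h-1}\qquad\text{if }h\ge np+1\text{, and either }h<h_1\text{ or }s<KL.
\end{equation}

Next, let $h_0=\lceil np\rceil$. By Bernstein's inequality, every vertex outside a rare set has at least $np-O(\sqrt{uL})$ neighbours in $A$. We also have $u/3\le m(h_0)\le u$ by the central limit theorem, and $r_*\le np+3\sqrt{uL}$ by Lemma~\ref{binom}$(a)$. So by~\eqref{gain}, every vertex outside two rare sets has at least
$$r_*+u/3-O(\sqrt{uL})\;\ge\;r_*-O(L)$$
neighbours in $A\cup R^{h_0}$. Thus $R^{h_0}\to V$. Since $R^{n+3\Delta+1}=\emptyset$, this and~\eqref{link} prove the lemma when $s<KL$.

Now let $s\ge KL$, and take $k$ and $\ell$ as in Section~\ref{fixed}. It is enough to show that
$$\emptyset\to S_{k+1}^{h_2}\to S_{k+1}^{h_2-1}\to\cdots\to S_{k+1}^{h_1}\to R^{h_1-1}.$$
By definition, a vertex of $S_{k+1}^h$ has at least $\rho(h)\ge r_*$ neighbours in $A\cup S_k^h$.

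Since $m(h_2)\le1$, Proposition~\ref{approx}$(a)$ and Lemma~\ref{count}$(b)$ show that every vertex outside a rare set has fewer than $21L$ neighbours in $S_k^{h_2}\setminus A$. This gives the first link. Similarly, by Proposition~\ref{approx}$(b)$, every vertex outside a rare set has fewer than $21L$ neighbours in $S_k^{h-1}\setminus(A\cup S_{k+1}^h)$. This gives $S_{k+1}^h\to S_{k+1}^{h-1}$ for $h_1<h\le h_2$.

For the last link we use Proposition~\ref{approx}$(a)$ and Lemma~\ref{count}$(c)$. They show that every vertex outside a rare set has at least $m(h_1)-O(\sqrt{\ell sL})$ neighbours in $S_{k+1}^{h_1}\setminus A$. If such a vertex lies in $R^{h_1-1}$, then by Lemma~\ref{binom}$(a)$ and $(c)$ its number of neighbours in $A\cup S_{k+1}^{h_1}$ is at least
$$\rho(h_1-1)-O(\sqrt{\ell sL})\;\ge\;r_*+\Omega(s)-O(\sqrt{\ell sL}).$$
The implied constants here do not depend on $K$, and $s\ge K\ell L/5$. So the right-hand side is at least $r_*$, as required.
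\end{proof}

\begin{proof}[Proof of Proposition~\ref{up}]
Let $E$ be the union of the rare sets used in Lemma~\ref{chain}. Let $D\supset E$ be given by Lemma~\ref{contain}, and assume that $(a)$ and $(b)$ of that lemma hold.

We show by induction that $T_i\subset[A]\cup D$ for every $i$. This is trivial for $i=0$. If it holds for $i$, and $v\in T_{i+1}\setminus D$, then $v$ has at least $r_*-C_0L$ neighbours in $[A]\cup D$, of which only $O(\Lambda)$ lie in $D$. If $C$ is large, then $v$ has at least $r$ neighbours in $[A]$, and so $v\in[A]$.

It follows that $U=V\setminus[A]$ is contained in $D$. But each vertex of $U$ has more than $n-r\ge r_*-r\ge C\Lambda$ neighbours in $U$. By Lemma~\ref{contain}$(b)$, the set $U$ is empty.
\end{proof}

\section{Proof of the lower bound}\label{lower}

For the lower bound a single approximate fixed point is enough.

\begin{prop}\label{down}
There is a constant $C$ such that if $\sigma^2\ge KL$ and $r_*+C\Lambda\le r\le n$, then with high probability $A$ does not percolate.
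\end{prop}

\begin{proof}
We first find a rule $S$ with $P_0^+(S)=o(1)$, and a rare rule $E$, such that
\begin{equation}\label{barrier}
|\Gamma(v)\cap(A\cup S)|\le r_*+O(L)\qquad\text{for all }v\notin S\cup E.
\end{equation}

If $s\ge KL$, take $S=S_{k+1}^{h_*}$, and let $E$ be the set of vertices with at least $21L$ neighbours in $S\setminus(A\cup S_k^{h_*})$. Then $E$ is rare, by Proposition~\ref{approx}$(b)$ and Lemma~\ref{count}$(b)$. A vertex outside $S$ has fewer than $\rho(h_*)=r_*$ neighbours in $A\cup S_k^{h_*}$, so~\eqref{barrier} holds. Also $P_0^+(S)=O(s/u)=o(1)$, by Proposition~\ref{approx}$(a)$.

If $s<KL$, take $S=S_0^{h_*+3\Delta}$. Then $uP_3^+(S)\le m(h_*)=O(s)=O(L)$, and again $P_0^+(S)=o(1)$. By Lemma~\ref{count}$(b)$ with $\ell=2$, the set $E$ of vertices with at least $C'L$ neighbours in $S\setminus A$ is rare, for a suitable constant $C'$. Since $h_*\le r_*$, we again have~\eqref{barrier}.

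Now let $D\supset E$ be given by Lemma~\ref{contain}, and put $W=A\cup S\cup D$. With high probability, every vertex outside $S\cup D$ has at most $r_*+O(\Lambda)<r$ neighbours in $W$. In that case the infection cannot leave $W$, so $[A]\subset W$. Finally, a fixed vertex lies outside $S\cup D$ with high probability. It then has fewer than $r\le n$ neighbours in $W$, and hence $W\ne V$.
\end{proof}

\section{Proofs of the main results}\label{deduce}

It remains to express Propositions~\ref{up} and~\ref{down} in terms of $p$.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\alpha=r/n$ and $\nu=\min\{r,n-r\}$. Put $\sigma_0^2=n\alpha(1-\alpha)$, so that $\nu/2\le\sigma_0^2\le\nu$. By definition $np_*(n,r)=r-g(\alpha)$. Taking $x=\sqrt{2L}$ in the definition of $g$ gives
\begin{equation}\label{gsize}
0\le g(\alpha)\le\sqrt{2\nu L}+1.
\end{equation}
Whenever $\sigma^2\ge KL$, Lemma~\ref{binom}$(d)$ gives $\bPhi(z)\le\varphi(z)=\sigma/u\le1/\sigma$, and so
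\begin{equation}\label{gslope}
g'(p)=\frac{n(1-2p)}{2\sigma}\,z-n\bPhi(z)=O\left(\frac{n\sqrt L}{\sigma}\right).
\end{equation}

Choose a large constant $C_1$, and then a much larger constant $C_2$. Suppose first that $\nu\ge C_2\Lambda$, and let $p_\pm=p_*(n,r)\pm C_1\Lambda/n$. By~\eqref{gsize} we have $n|p_\pm-\alpha|\le\nu/2$. So $\sigma^2\ge\sigma_0^2/4\ge KL$ for all $p$ between $\alpha$ and $p_\pm$. By~\eqref{gsize} and~\eqref{gslope},
$$|g(p_\pm)-g(\alpha)|=O\big(L+C_1\Lambda\sqrt L/\sigma_0\big)=O(\Lambda),$$
with an implied constant independent of $C_1$ and $C_2$. Now Lemma~\ref{binom}$(d)$ gives
$$r_*(p_\pm)=r\pm C_1\Lambda+O(\Lambda).$$
By Propositions~\ref{up} and~\ref{down}, with high probability $A$ percolates at $p_+$ and does not percolate at $p_-$. Monotonicity in $p$ completes the proof in this case.

Next let $\nu<C_2\Lambda$, and put $r_0=\lceil C_2\Lambda\rceil$. If $n<2r_0$, then both assertions are vacuous for large $C$, so assume that $n\ge2r_0$. If $r<r_0$, then $p_*(n,r)$ and $p_*(n,r_0)$ are both $O(\Lambda/n)$, by~\eqref{gsize}. The first assertion is then vacuous for large $C$, and the second follows from the case $r=r_0$ by monotonicity in $r$. If $r>n-r_0$, then in the same way the second assertion is vacuous, and the first follows from the case $r=n-r_0$.

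For $Q_n$ we have $\Lambda\le\log n$, so it only remains to find an $r$ for which the error has order $\log n/n$. Let $j=\lfloor\frac12\log_2n\rfloor$, $r=n-j+1$ and $p=1-n^{-2}$. Partition $Q_n$ into $2^{n-j}$ subcubes of dimension $j$. Each misses $A$ independently with probability at least $n^{-2\sqrt n}$, so with high probability one of them does. Its vertices have only $n-j<r$ neighbours outside it, and so are never infected. Thus $p_c(Q_n,r)\ge1-n^{-2}$, whereas $p_*(n,r)\le r/n=1-(j-1)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{majority}]
By~\eqref{gslope}, $p_*(n,\lceil n/2\rceil)=p_*(n,n/2)+O(1/n)$. For $\alpha=1/2$ the minimum is attained where $\varphi(x)=n^{-1/2}$, that is, at $x=z$. So the first formula follows from Theorem~\ref{general}. The second follows because
$$\sqrt n\,\bPhi(z)=\frac1z+O(z^{-3})\qquad\text{and}\qquad z=\sqrt L-\frac{\log2\pi}{2\sqrt L}+O(L^{-3/2}).$$
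The last statement follows from Theorem~\ref{general} and the inequality $\log2\pi<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{firstorder}]
By Theorem~\ref{general} and~\eqref{gsize}, we have $np_c(Q_n,r)=r+O(\sqrt{rL}+L)$. This proves one direction.

Conversely, suppose that $r\le ML$ for a constant $M\ge1$ and infinitely many $n$. For these $n$, let $\eps=(10M)^{-1/2}$ and $p=(1-\eps)r/n$. By Stirling's formula,
$$P_3^-(S_0^r)\ge\Pr\big(\Bin(n-3,p)=r\big)=\Omega\big(r^{-1/2}e^{-\eps^2r}\big)\ge n^{-1/5}.$$
So by Lemma~\ref{count}$(c)$, the set $E$ of vertices with fewer than $r$ neighbours in $S_0^r$ is rare. Since $S_0^r\subset[A]$, the set $U=V\setminus[A]$ is contained in $E$. Each vertex of $U$ has more than $n-r$ neighbours in $U$, so by Lemma~\ref{contain}$(b)$ the set $U$ is empty with high probability. Hence $p_c(Q_n,r)\le(1-\eps)r/n$.
\end{proof}

\section{Further questions and conjectures}\label{questions}

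The example showing that the error in Theorem~\ref{general} is sharp has $r$ close to $n$. We have not shown that the error in Theorem~\ref{majority} is sharp, and we do not believe that it is. The heuristic of Section~\ref{main} suggests the following.

\begin{conj}
Let $T_n$ be the infinite $n$-regular tree, and let $p_c(T_n,r)$ be the critical probability for its complete infection. Then
$$p_c\big(Q_n,\lceil n/2\rceil\big)=p_c\big(T_n,\lceil n/2\rceil\big)+o(1/n).$$
\end{conj}

A proof would need a new idea, since we allow ourselves a margin of order $\log n$ neighbours at every vertex. For the same reason our method says little when $r=O(\log n)$.

\begin{prob}
For fixed $c>0$, determine $p_c(Q_n,\lfloor c\log n\rfloor)$ asymptotically.
\end{prob}

Finally, the theorem of Friedgut and Kalai~\cite{FK} shows that the critical window for $Q_n$ has width $O(1/n)$, though it does not locate the window. The true width may be far smaller.

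\begin{qu}
Is the width of the critical window for majority bootstrap percolation on $Q_n$ smaller than every power of $1/n$?
\end{qu}

\section{Appendix: proofs of the lemmas in Section~\ref{tools}}

\begin{proof}[Proof of Lemma~\ref{read}]
Finner's inequality~\cite{Fin} states that a read-$\ell$ family of non-negative variables $F_i$ satisfies $\Ex\prod_iF_i\le\prod_i(\Ex F_i^\ell)^{1/\ell}$. Hence
$$\Ex\,e^{xY/\ell}\le\Big(\prod_i\Ex\,e^{x\eta_i}\Big)^{1/\ell}\qquad\text{for all real }x.$$
So any tail bound for independent summands which is proved by the exponential Markov inequality remains true when raised to the power $1/\ell$. The three tail bounds are those of Bernstein and Chernoff, treated in this way. The variance bound follows by taking logarithms and comparing the terms of order $x^2$ at $x=0$.
\end{proof}

For Lemma~\ref{binom} we need a sharp normal approximation. For $0\le t<nq$, let
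$$I_n(t)=(np+t)\log\frac{np+t}{np}+(nq-t)\log\frac{nq-t}{nq},$$
and put $F_n(t)=\bPhi\big(\sqrt{2I_n(t)}\big)$. Zubkov and Serov~\cite{ZS}, completing work of Alfers and Dinges, proved that
$$F_n(h-np)\le\Pr\big(\Bin(n,p)\ge h\big)\le F_n(h-1-np)$$
for all $n$, all $p\in(0,1)$, and all integers $h$ with $np+1\le h\le n-1$. It follows that, for real $1\le t\le nq-2$,
\begin{equation}\label{ZS}
F_n(t+1)\le\Pr\big(\Bin(n,p)\ge np+t\big)\le F_n(t-1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{binom}]
Note that $u\ge\sigma^2\ge KL$ and $w^2\le L$. So $w\to\infty$ and $s\ge\sqrt K$, while $\sigma w=\sigma^2/s$ and $s=o(\sigma w)$. For integers $h=np+t$ with $0\le t\le nq$, we have $\rho(h+1)-\rho(h)=1-\theta(h)$ and
\begin{equation}\label{ratio}
\frac{\theta(h+1)}{\theta(h)}=1-\frac{t+q}{\sigma^2+(t+1)q}.
\end{equation}
In particular, $\theta$ is decreasing and log-concave for $h\ge np$.

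\smallskip
$(a)$ By Bernstein's inequality, $\theta(h_2)\le m(h_2)\le ue^{-w^2}=1$. The minimum of $\rho$ is attained at the least $h\ge np$ with $\theta(h)\le1$, which therefore lies in $[h_1,h_2]$. Moreover $r_*\le h_2+1\le np+3\sigma w\le n$.

Since $\Pr(X=\lceil np\rceil)=\Omega(1/\sigma)$, it follows from~\eqref{ratio} that for $np\le h\le np+\sigma w/2$ we have
$$\theta(h)=\Omega\big((u/\sigma)\,e^{-w^2/3}\big)=\Omega(u^{1/6})>4/3.$$
Thus $h_1>np+\sigma w/2$, and so the ratio~\eqref{ratio} is $1-\Theta(1/s)$ throughout the interval $[h_1-4s,h_2+4s]$. As $\theta(h_1)\le4/3<\theta(h_1-1)$, both of these values are $\Theta(1)$. Summing, and using log-concavity for the upper bound, we get $m(h_1)=\Theta(s)$.

\smallskip
$(b)$ On the interval $[h_1-4s,h_2+4s]$ we have just seen that $\theta=O(1)$, and that consecutive values of $\theta$ differ by $O(1/s)$. Summing, we obtain
\begin{equation}\label{taylor}
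u\,\Pr(X\ge h-t)=m(h)+\theta(h)t+O(1+t^2/s)\qquad\text{for }|t|\le3s.
\end{equation}
Now let $|t|\le2s$ and $y=h-t-np$, so that $\sigma w/4\le y\le3\sigma w$. Put $\kappa=1-M/n$. Since $M/n=qM/u=O(1/(\sigma w))$, we have $(y+1)/\kappa=y+O(1)$.

The function $I_n$ is convex, with $I_n(0)=0$, and $I_{n-M}(x)=\kappa I_n(x/\kappa)$. Hence $I_n(x)\le I_{n-M}(x)\le I_n(x/\kappa)$. By~\eqref{ZS}, applied with $n-M$ in place of $n$,
$$F_n\big((y+1)/\kappa\big)\le\Pr\big(\Bin(n-M,p)\ge(n-M)p+y\big)\le F_n(y-1).$$
By~\eqref{ZS} again, the middle term lies between $\Pr(X\ge h-t+O(1))$ and $\Pr(X\ge h-t-2)$. The result now follows from~\eqref{taylor}.

\smallskip
$(c)$ Let $j\ge1$ be minimal such that $\theta(h+j)\le\frac56\theta(h)$. Since $\theta(h)>4/3$, for $0\le i<j$ we have
$$\theta(h+i)-1\ge\big(\tfrac56-\tfrac34\big)\theta(h)=\theta(h)/12.$$
So $\rho(h)-r_*\ge\rho(h)-\rho(h+j)\ge j\theta(h)/12$. On the other hand, log-concavity gives $\theta(h+ij)\le(5/6)^i\theta(h)$ for all $i\ge0$, and so $m(h)\le6j\theta(h)$.

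\smallskip
$(d)$ The function $\sigma x+u\bPhi(x)$ is convex on $[0,\infty)$, and its derivative vanishes at the point $z$ with $z^2=\log\big(u^2/(2\pi\sigma^2)\big)$. Since $1\le\sigma^2\le u$, we have $w/2\le z\le\sqrt2\,w$.

For $0\le t\le3\sigma w$ we have $I_n''(t)=\sigma^{-2}\big(1+O(t/\sigma^2)\big)$, and therefore
$$\sigma\sqrt{2I_n(t)}=t+O(w^2).$$
By~\eqref{ZS}, it follows that $m(h_*)\ge u\bPhi(x)$ for some $x\ge0$ with $\sigma x=h_*-np+O(L)$. So $r_*\ge np+g(p)-O(L)$.

In the other direction, let $h=\lceil np+\sigma z+Cw^2\rceil$ for a large constant $C$. Since $w^2=\sigma w/s$ and $K$ is large, we have $h\le np+3\sigma w$. Now~\eqref{ZS} gives $m(h)\le u\bPhi(z)$, and so $r_*\le\rho(h)\le np+g(p)+O(L)$.
\end{proof}

\end{document}
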